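\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Entire solutions of inhomogeneous monostable equations]{Classification of entire solutions of inhomogeneous monostable reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all entire solutions $0<u<1$ of $u_t=u_{xx}+f(x,u)$, for smooth non-degenerate monostable reactions with arbitrary dependence on $x$. We assume neither the KPP condition nor any spectral condition. The solutions, which include all transition fronts, are in an order-preserving bijection with data consisting of a measure on generalized eigenfunctions of the linearization at $u=0$, subject to one integrability condition, and of at most six non-negative numbers. A key step is a superposition principle for non-KPP reactions.
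\end{abstract}
\maketitle

\section{Introduction}

This paper is about the entire (that is, defined for all $t\in\R$) solutions of
\begin{equation}\label{eq}
u_t=u_{xx}+f(x,u)
\end{equation}
on the line. Such equations describe a flame or a population spreading through a non-uniform environment. The reaction will be {\it monostable} in the following sense: $f\in C^\infty(\R\times[0,1])$, each of its derivatives is bounded, and for some $c_0>0$,
\begin{equation}\label{hyp}
f(x,0)=f(x,1)=0,\qquad f(x,u)\ge c_0u(1-u).
\end{equation}
Nothing else is assumed. In particular, if $a(x):=f_u(x,0)$, then the {\it KPP condition} $f(x,u)\le a(x)u$ may fail.

We denote by $\cE$ the set of entire solutions with $0<u<1$. Its best known elements are the {\it transition fronts} \cite{BH}, which connect $1$ and $0$ at each time through an interface of uniformly bounded width. But these need not exist \cite{NRRZ}, interfaces in random media can have unbounded width \cite{CDS}, and even homogeneous media support many other entire solutions. The basic problem is therefore to describe all of $\cE$.

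For homogeneous concave reactions, Hamel and Nadirashvili \cite{HN1,HN2} built entire solutions by mixing traveling fronts according to a measure, and conjectured that every entire solution is a limit of these. Hamel and Rossi \cite{HR} studied the transition fronts in this setting. The conjecture was recently proved, in all dimensions, by Guo, Wang, and Zhou \cite{GWZ}, who found an ordered linear structure on the set of entire solutions. Their argument uses both concavity and invariance under spatial translations.

For inhomogeneous media without periodicity, the main tool has been the linearization
\begin{equation}\label{lin}
v_t=\cL v,\qquad \cL:=\partial_{xx}+a(x).
\end{equation}
Let $\lambda_0:=\sup\sigma(\cL)\ge c_0$. For each $\lambda>\lambda_0$ there are unique solutions $\phi_\lambda^\pm>0$ of $\cL\phi=\lambda\phi$ with $\phi^\pm_\lambda(0)=1$ which decay as $x\to\mp\infty$, and they grow as $x\to\pm\infty$. For $\gamma=(\lambda,\pm)$, and for a finite compactly supported measure $\nu$ on the set of such pairs, we put
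\[
v_\gamma(t,x):=e^{\lambda t}\phi_\lambda^\pm(x),\qquad v_\nu:=\int v_\gamma\,d\nu(\gamma).
\]
Nolen, Roquejoffre, Ryzhik, and Zlato\v s \cite{NRRZ}, and Zlato\v s \cite{Zla} turned these into transition fronts for KPP reactions when $\lambda_0<\lambda<2\inf a$. Tao, Zhu, and Zlato\v s \cite{TZZ} did so for non-KPP reactions, in a range of $\lambda$ which shrinks, possibly to nothing, as $f$ moves away from the KPP class. More is known about front speeds for almost periodic KPP reactions \cite{NR,LXZZ}, and \cite{NRRZ} contains a class of KPP reactions for which $\cE$ is a single orbit. These works leave open which solutions of \eqref{lin} give rise to solutions of \eqref{eq}, whether they determine them, and what else $\cE$ contains.

We answer these questions here. Let us say that $u$ {\it dominates} $v_\nu$ if
\begin{equation}\label{dom}
\lim_{n\to\infty}\big[e^{n\cL}(v_\nu-u)_+(-n,\cdot)\big](0)=0.
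\end{equation}
We write $u^\sigma(t,x):=u(t+\sigma,x)$, and for $W\in\cE$ we let
\[
m_W(u):=\sup\{e^\sigma\,|\,W^\sigma\le u\}\qquad(\sup\emptyset:=0).
\]

\begin{theorem}\label{T}
Let $f$ be monostable in the above sense. There are $\lambda_\pm\in[\lambda_0,\infty)$, a positive locally bounded Borel function $\kappa$ on
\[
\Gamma:=\big[(\lambda_0,\lambda_-)\times\{-\}\big]\cup\big[(\lambda_0,\lambda_+)\times\{+\}\big],
\]
and $W_1,\dots,W_N\in\cE$ with $N\le 6$ such that the following holds. For $u\in\cE\cup\{0\}$, let $\nu_u$ be the least upper bound of the finite compactly supported measures $\nu$ on $\Gamma$ for which $u$ dominates $v_\nu$. Then
\[
u\mapsto\big(\nu_u,\,m_{W_1}(u),\dots,m_{W_N}(u)\big)
\]
is a bijection of $\cE\cup\{0\}$ onto
\[
\Big\{\text{Borel measures }\nu\ge0\text{ on }\Gamma\ \Big|\ \int\kappa\,d\nu<\infty\Big\}\times[0,\infty)^N.
\]
We have $u\le\tilde u$ if and only if the corresponding data are ordered in the same way. Moreover, $d\nu_{u^\sigma}=e^{\lambda\sigma}d\nu_u$.
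\end{theorem}

{\it Remarks.} 1. So the linearization at zero accounts for all of $\cE$ up to finitely many parameters, even when it does not determine the speed of propagation. At most two of the $W_i$ belong to each upper end of $\Gamma$, and at most two to its bottom. We do not claim that the bound 6 is optimal. The set $\Gamma$ may be empty. The numbers $\lambda_\pm$ and the weight $\kappa$ are obtained from the linear formula \eqref{resp}.
\smallskip

2. If $f$ and $\lambda$ also satisfy the hypotheses of \cite[Theorem 1.1]{TZZ}, then $\lambda\le\lambda_\pm$. The front $u_\lambda$ constructed there has $\nu_{u_\lambda}=\delta_{(\lambda,-)}$ if $\lambda<\lambda_-$.
\smallskip

3. It follows that $\cE\cup\{0\}$ is a lattice. We also show that each $u\in\cE$ increases in time (Lemma \ref{Lreg}). The theorem lists all transition fronts along with the other entire solutions, but it does not say which solutions on the list have bounded width.
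\smallskip

Remark 2 is proved at the end of Section 2.

Two elements of $\cE$ play a special role. They are the {\it critical solutions} $U_\pm$ of Nadin \cite{Nad}. To obtain $U_-$, start from $\mathbf 1_{(-\infty,-n]}$ at a time chosen so that the solution equals $\frac12$ at $(0,0)$, and take a subsequential limit as $n\to\infty$. For $U_+$ use $\mathbf 1_{[n,\infty)}$. By the Sturm principle \cite{Ang}, for each $u\in\cE$,
\begin{equation}\label{steep}
u(t,\cdot)-U_-(t,\cdot)\ \text{ never changes sign from $+$ to $-$ as $x$ increases,}
\end{equation}
and the reflected statement holds for $U_+$. We write $m_\pm:=m_{U_\pm}$.

For concave reactions a sum of solutions is a super-solution. For ours it is not even clear that two elements of $\cE$ lie below a third one. The following substitute is central to the proof, and may be useful elsewhere.

\begin{lemma}\label{Ljoin}
Let $u\in\cE$, $U\in\{U_-,U_+\}$, and $\sigma\in\R$. The solutions of \eqref{eq} which equal $\max\{u,U^\sigma\}$ at time $-n$ increase, as $n\to\infty$, to some $u\vee U^\sigma\in\cE$. This solution decreases to $u$ as $\sigma\to-\infty$. If $m_U(u)=0$, then
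\[
m_\pm(u\vee U^\sigma)=\max\{m_\pm(u),m_\pm(U^\sigma)\}.
\]
\end{lemma}

Our method is to follow a solution backward in time along a diffusion. The general scheme of attaching a linear boundary trace to a nonlinear solution is familiar from the work of Dynkin \cite{Dyn}. The use of time shifts to study minimal solutions goes back to Kor\'anyi and Taylor \cite{KT}, and that of crossing paths to Karlin and McGregor \cite{KM}. Our distinction between pulled and pushed critical solutions is in the spirit of \cite{GGHR}. Concavity is replaced by two estimates. The first (Lemma \ref{Lsmall}) says that ahead of an arbitrarily moving interface, the nonlinearity is a small perturbation whatever its sign. The second (Lemmas \ref{Lmart} and \ref{Lret}) controls the time lag between two solutions along the diffusion.

\section{Proof of Theorem \ref{T} (using Lemmas \ref{Ljoin} and \ref{Lreg}--\ref{Lex})}

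We first collect the tools. The lemmas are proved in Sections 3--5.

Fix $\delta_0\in(0,\frac14)$ such that $f_u\le-c_0/2$ for $u\ge1-2\delta_0$. A bounded ancient sub-solution of $w_t=w_{xx}-c_0w/2$ is non-positive. We will apply this to positive parts of differences of solutions, in regions where these exceed $1-2\delta_0$, and likewise to the linearized equation. We call it the {\it maximum principle near $1$}. Constants $c,C>0$ depend only on $f$ unless indicated otherwise.

\begin{lemma}\label{Lreg}
For $u\in\cE$ let $\psi_u:=\log\frac u{1-u}$. Then $\partial_t\psi_u\ge c$, and each derivative of $\psi_u$ of positive order is bounded uniformly in $u\in\cE$.
\end{lemma}

We can therefore define $T_u$ by $u(T_u(x),x)=\frac12$. For $u_1,u_2\in\cE$, the {\it lead} $\tau$ of $u_2$ over $u_1$ is defined by
\[
u_2(t-\tau(t,x),x)=u_1(t,x).
\]
The derivatives of $T_u$ and $\tau$ of positive order are uniformly bounded, $1-\tau_t\ge c$, and $\tau$ is comparable to $\psi_{u_2}-\psi_{u_1}$. By \eqref{steep}, leads over $U_\pm$ and leads of $U_\pm$ are monotone in $x$. Those over $U_-$ are non-decreasing.

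Call $g>0$ {\it regular} if all derivatives of $\log g$ of positive order are bounded. For such $g$, let $P^g$ be the law of the diffusion $Z_s=(t-s,Y_s)$, started at $Z_0=(t,x)$, with generator
\[
\cA=\partial_{xx}+2(g_x/g)\partial_x-\partial_t .
\]
Expectations $E^g$ are functions of $Z_0$. We abbreviate $\int_0^\infty F(Z_s)ds$ to $\int F$. The word ``time'' refers to the first coordinate of $Z_s$, while ``eventually'' and limits along a path refer to $s\to\infty$.

If $g_t=g_{xx}+bg$, and $w\ge 0$ solves $w_t=w_{xx}+b'w$, then
\begin{equation}\label{FK}
(w/g)(Z_s)\exp\int_0^s(b'-b)(Z_r)\,dr
\end{equation}
is a $P^g$-martingale. For regular $w$ it is proportional to the density of $P^w$ with respect to $P^g$ up to $s$. Hence $P^g\ll P^w$ if its limit is a.s.\ positive.

A function $\xi$ is {\it harmonic} if $\cA\xi=0$. The probability of a shift-invariant event is harmonic, so it is positive everywhere if it is positive somewhere. We call $g$ {\it minimal} if bounded harmonic functions are constant. Equivalently, invariant events have probability $0$ or $1$, independently of $Z_0$.

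Let $\xi$ be harmonic in an open set $D$, for any diffusion whose drift and its derivatives are bounded. For large $A$, the generator applied to $\xi_{xx}^2+A\xi_x^2+A^2\xi^2$ is at least $\xi_x^2+\xi_{xx}^2+\xi_{xxx}^2$. So up to the exit time $\zeta$ from $D$,
\begin{equation}\label{bern}
E\int_0^\zeta(\xi_x^2+\xi_t^2+\xi_{tx}^2)(Z_s)\,ds\le C\sup_D(\xi^2+\xi_x^2+\xi_{xx}^2).
\end{equation}

For $u\in\cE$ we will often use $g=u_t$. Since
\begin{equation}\label{fuf}
f-uf_u\ge\tfrac12c_0u-Cu(1-u),
\end{equation}
we have $\cA(u/u_t)\le C-\frac12c_0u/u_t$. As $u/u_t$ is comparable to $(1-u)^{-1}$, for all $s\ge 0$,
\begin{equation}\label{depth}
E^{u_t}\sup_{s\le r\le s+1}\frac1{1-u(Z_r)}\le\frac C{1-u(Z_0)}.
\end{equation}
A union bound then gives, for all $y$ and $d\ge0$,
\begin{equation}\label{cross}
P^{u_t}\big(Z\text{ meets }[T_u(y)+d,\infty)\times\{y\}\big)\le \frac{Ce^{-cd}}{1-u(Z_0)}.
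\end{equation}

Fix $\beta\in(0,1)$ with $\beta\le c_0/4$ and $2\beta\le\partial_t\psi_u$ for all $u\in\cE$. Fix also a smooth non-increasing $\chi_0\ge 0$ which equals $1$ on $(-\infty,0]$ and is positive precisely on $(-\infty,1)$. Given a function $T$ whose derivatives of positive order are bounded, let
\begin{equation}\label{wall}
z:=T(x)-t,\qquad\chi:=\chi_0(z)^2,\qquad\Phi:=(1+e^{\beta z})^{-1}.
\end{equation}
For each $\eps>0$ we then have
\begin{equation}\label{chi}
|\chi_t|+\chi_0'(z)^2\le C_\eps\chi+\eps\Phi.
\end{equation}

\begin{lemma}\label{Lsmall}
(i) For each $A$ there is $\eps_0>0$ such that the following holds. Let $g$ be regular, with $|g_t|+|g_x|\le Ag$, $g_t=\cL g+bg$, and $|b_t|\le M\chi+\eps_0\Phi$. Then there is $q$ with
\[
q_t=\cL q+(b-\chi)q+\Phi g,\qquad 0\le q\le Cg,
\]
where $C$ depends on $M$ and the bounds on the derivatives of $\log g$, but not on $T$.

(ii) For each $\eta\in(0,1)$ there is $\eps>0$ such that for any $u_1,u_2\in\cE$ there are $\bar u_1,\bar u_2$ with $u_i\le\bar u_i\le(1+\eta)u_i$ and
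\[
(\partial_t-\cL)\bar u_i\ge\eta^{-1}(u_1+u_2)\bar u_i\qquad\text{on }\{u_1+u_2<\eps\}.
\]
\end{lemma}

\begin{lemma}\label{Lmart}
Let $u\in\cE$ and consider $P^{u_t}$.

(i) Let $\tau$ be the lead of an element of $\cE$ over $u$, and let $B,B'>0$. With probability at least $c_{B,B'}>0$, the process $\tau(Z_s)-\tau(Z_0)$ does not reach $B$ before $-B'$. The same holds for $-\tau$.

(ii) Let $\eta$ be small. Let $\tilde u$ solve \eqref{eq} on $D+[-1,0]\times[-1,1]$, and assume that $r:=(\tilde u-u)/u_t\in[0,\eta]$ there. Then $|r(Z_0)-Er(Z_\zeta)|\le C\eta^2$ for $Z_0\in D$ and any bounded stopping time $\zeta$ not exceeding the exit time from $D$.

(iii) Let $\omega:\R^2\to[0,1]$ be harmonic. Any limit, as $n\to\infty$, of the solutions which equal $u(t+\eta\omega(t,x),x)$ at $t=-n$ lies between $u$ and $u^\eta$, and its lead over $u$ is $\eta\omega+O(\eta^2)$.
\end{lemma}

The event in (i) includes the case that neither level is reached. So if $\tau$ is bounded above, then with positive probability it eventually stays within any prescribed distance of $\sup\tau$. The same is true for a finite infimum.

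\begin{lemma}\label{Lcrit}
Let $U=U_\pm$ and $u\in\cE$, and let $\tau$ be the lead of $u$ over $U$, so that $\inf\tau=\log m_\pm(u)$.

(i) $U_t$ is minimal, and $\tau(Z_s)\to\inf\tau$ holds $P^{U_t}$-a.s. If $\tau$ is bounded above, it is constant.

(ii) $T_U(x)\le T_u(x)+C_u$ for $\pm x\ge0$.

(iii) For each $R$, we have $\tau\to\inf\tau$ as $t\to-\infty$, uniformly on $\{\pm x\ge0,\ |t-T_U(x)|\le R\}$.
\end{lemma}

We now prove the theorem. In the rest of this section, constants may depend on the solutions under discussion unless they are called uniform.

If $U_+$ is a time shift of $U_-$, then each lead over $U_-$ is independent of $x$, and so constant by \eqref{taueq} below. The theorem then holds with $\Gamma=\emptyset$ and $N=1$. We therefore assume otherwise, so that $m_\mp(U_\pm)=0$ by Lemma \ref{Lcrit}(i).

\step{Step 1: Traces.}
Let $V:=U_-\vee U_+$, and use \eqref{wall} with $T:=T_V-R_0$, where $R_0$ is a large constant. Lemma \ref{Lcrit}(ii) gives
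\begin{equation}\label{uPhi}
|T-T_{U_\pm}|\le C\ \text{ for }\pm x\ge0,\qquad T\le T_u+C_u\ \text{ and }\ u\le C_u\Phi^2\ \text{ for }u\in\cE.
\end{equation}
Put
\[
k:=(1+2\sup|f_u-a|)\chi,\qquad L:=\partial_t-\cL+k,
\]
and note that $k_t\ge0$. Let $S_nF$ be the solution of $Lw=0$ which equals $F$ at time $-n$. Let $G$ be the Green operator of $L$ on $\R^2$. We write $F\sim F'$ if $S_n|F-F'|\to0$ pointwise as $n\to\infty$. If $F\ge0$ and $GF<\infty$, then $GF\sim0$.

Let $u\in\cE$. For $\sigma\ll0$, Lemma \ref{Lsmall}(i) applies to $g=u^\sigma$ with constants independent of $\sigma$. The resulting $q$ satisfies $Lq\ge\frac12\Phi u^\sigma$, because $b+k-\chi\ge0$ on $\{z\le0\}$ and $|b|/\Phi$ is as small as we like on $\{z\ge0\}$. Hence
\begin{equation}\label{Gu}
G(\Phi u)\le C_uu.
\end{equation}
Since $|Lu|\le C_u\Phi u$, the {\it trace} $h_u:=\lim_{n\to\infty} S_nu$ exists, and
\begin{equation}\label{tr}
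|u-h_u|\le C_uG(\Phi u),\qquad u\sim h_u.
\end{equation}
The same computation gives the following {\it dominated convergence} principle. Let $u_n$ solve \eqref{eq} with $u_n=F$ at time $-n$, where $F\sim h$ and $Lh=0$. If $|Lu_n|\le F'$ with $GF'<\infty$, then any limit of the $u_n$ in $\cE\cup\{0\}$ has trace $h$. The condition holds if all $u_n$ lie below one element of $\cE$.

Fix $\Lambda\ge2\sup a$ such that $\cL u\le\Lambda u$ for all $u\in\cE$, and let
\[
\cH:=\{h\ge0\,|\,Lh=0\text{ and }h_t\le\Lambda h\text{ on }\R^2\},\qquad\cH_0:=\{h\in\cH\,|\,G(kh)<\infty\}.
\]
As $k_t\ge0$, the evolution preserves the inequality $w_t\le\Lambda w$. So traces belong to $\cH_0$. For non-zero $h\in\cH$, the function $p=h_x/h$ satisfies $p_x+p^2\le C$ on $\R$, whence $|p|\le C$. By parabolic estimates, the non-zero elements of $\cH$ are uniformly regular. Lemma \ref{Lsmall}(i) applies to them by \eqref{chi}, and $\cA(q/h)=\chi q/h-\Phi$ yields
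\begin{equation}\label{Phik}
E^h\int\Phi\le C\Big(1+E^h\int k\Big),
\end{equation}
uniformly in $h$ and $R_0$.

If $h\in\cH$, $Lh'=0$, and $0\le h'\le h$, then $h'\in\cH$. Indeed, with $\xi:=h'/h$, the function $(h'_t-\Lambda h')/h\le\xi_t$ is a bounded submartingale along $P^h$-paths, and $E^h\int\xi_t^2<\infty$ by \eqref{bern}. So it is non-positive.

It follows that $\cH$ is a lattice cone, with $h\vee h'=\lim S_n\max\{h,h'\}\sim\max\{h,h'\}$, and similarly for $h\wedge h'$. Its base $\{h(0,0)=1\}$ is compact and metrizable. We call the extreme points of the base {\it types}. They are its minimal elements. The Choquet--Meyer theorem \cite{Phe} says that each element of a lattice cone with a compact metrizable base is the integral of a unique finite measure on the extreme points of the base. This correspondence preserves order in both directions. We denote the measure of $h_u$ by $\mu_u$.

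For a type $h$, the bounded function $\ell:=h_t/h$ satisfies $\cA\ell=k_t\ge0$. So $\ell(Z_s)$ converges a.s.\ to a constant $\lambda\le\Lambda$, the {\it frequency} of $h$, and
\begin{equation}\label{freq}
\lambda h-h_t=G(k_th)\ge0.
\end{equation}
Thus $h(t,0)\ge e^{\lambda t}$ for $t\le0$. Comparison with Dirichlet eigenfunctions of $\cL$ on large intervals gives $h(t,0)\le C_\eta e^{(\lambda_0-\eta)t}$ for $t\le0$ and any $\eta>0$. Hence $\lambda\ge\lambda_0$.

By the Harnack inequality for the kernel of $L$ in its adjoint variables, $F\sim0$ implies $F^{-\sigma}\sim0$ for $\sigma>0$. Integrating \eqref{freq} in time, we get $h^{-\sigma}\sim e^{-\lambda\sigma}h$. Therefore
\begin{equation}\label{shift}
d\mu_{u^\sigma}=e^{\lambda\sigma}d\mu_u
\end{equation}
for $\sigma<0$, and then for all $\sigma$.

Finally, for non-zero $h\in\cH$ the supermartingale $G(\Phi u)/h$ tends to $0$ along $P^h$-paths. So $P^h$-a.s.,
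\begin{equation}\label{ratio}
u/h\to1\text{ if }h=h_u,\qquad \lim u/h\ge1\text{ if }h\le h_u,\qquad u/h\to0\text{ if }h\wedge h_u=0.
\end{equation}
If $h\in\cH_0$, then \eqref{Phik} shows that $\int\Phi<\infty$ a.s., and so $z(Z_s)\to\infty$ a.s. Now \eqref{FK}, \eqref{uPhi}, and \eqref{ratio} give
\begin{equation}\label{ac}
P^{h_u}\ll P^{u_t}\qquad\text{if }h_u\neq0.
\end{equation}
By Lemma \ref{Lcrit}(i), each of $h_{U_\pm}$ is then zero or a multiple of a type. Dominated convergence gives $h_V=h_{U_-}\vee h_{U_+}$.

\step{Step 2: The types in $\cH_0$.}
From now on all types are in $\cH_0$. By a {\it typical path} we mean one with all the almost sure properties in question.

Along a typical $P^h$-path we have $z\to\infty$, and $z$ increases at unit rate as $t$ decreases. So at all sufficiently negative times, $z>1$ on the whole segment between $x=0$ and the path. In other words, at these times
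\begin{equation}\label{hull}
\{z\le1,\ x\le0\}\text{ lies to the left of the path, and }\{z\le1,\ x\ge0\}\text{ to its right.}
\end{equation}
We call $h$ a {\it left} or {\it right} type if a.s.\ $Y_s\to-\infty$ or $Y_s\to\infty$, respectively.

\smallskip
(a) {\it For any two distinct types, the ratio is monotone in $x$, in the same direction for all $t$.}

The ratio $r:=h'/h$ tends to $0$ along $P^h$-paths and to $\infty$ along $P^{h'}$-paths. So two such paths are eventually ordered. By minimality the order is deterministic and independent of the starting points. Say that the $P^h$-path is on the left. If $r(t,x_1)>\theta>r(t,x_2)$ with $x_1<x_2$, the maximal inequality provides a typical $P^{h'}$-path from $(t,x_1)$ inside $\{r>\theta\}$ and a typical $P^h$-path from $(t,x_2)$ inside $\{r<\theta\}$. These cannot cross, a contradiction. So $r_x\ge0$, and in this case we write $h\prec h'$.

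\smallskip
(b) {\it If $h_1\prec h_2\prec h_3$, then their frequencies satisfy $\lambda_2<\max\{\lambda_1,\lambda_3\}$.}

By (a) and \eqref{hull}, applied to paths of $h_1$ and $h_3$, there is $A$ such that $F:=A(h_1+h_3)-h_2$ is non-negative on $\{z\le1,\ t\le0\}$ and on $\{t=0\}$. If $\lambda_2\ge\lambda_1,\lambda_3$, then \eqref{freq} gives $\lambda_2F-F_t\ge G(k_tF)\ge0$ for $t\le0$. Hence $F\ge0$ for $t\le0$, and so everywhere. This contradicts the uniqueness of the representing measure.

\smallskip
(c) {\it If $h_1\prec h_2$ and $\lambda_1>\lambda_2$, then $h_1$ is a left type. If instead $\lambda_1<\lambda_2$, then $h_2$ is a right type.}

We prove the first claim. Fix typical paths of $h_1$ and $h_2$, a small $\eta>0$, and $t_1\ll0$. Let $g^\pm:=G(k_th_1\mathbf 1_{\pm x>0})$. The bounded function $g^-/h_1$ tends to $0$ along $P^{h_1}$-paths. By \eqref{hull} it is harmonic to the right of the first fixed path for $t\le t_1$, so $g^-\le\eta h_1$ there by optional stopping. Using the second path we get $h_1\le\eta h_2$ on $\{z\le1,\ x>0,\ t\le t_1\}$, so $g^+\le C\eta h_2$ for $t\le t_1$.

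Let $r:=h_2/h_1$. For $t\le t_1$ the set $\{r=1\}$ lies to the right of the first path, and on it \eqref{freq} gives
\[
r_t\le\lambda_2-\lambda_1+C\eta<0,\qquad 0\le r_x\le C.
\]
Pick $x_1$ with $r(t_1,x_1)=1$. Then $r\ge1$ on the half-line $x=x_1+c(t-t_1)$, $t\le t_1$, if $c$ is small. The first path stays to the left of this half-line.

\smallskip
(d) {\it Let $\gamma=(\lambda',-)$ with $\lambda_0<\lambda'\le\Lambda$, and assume that $P^{v_\gamma}(\int k<\infty)>0$. Then this probability is $1$, and
\[
h_\gamma:=\lim S_nv_\gamma=v_\gamma E^{v_\gamma}e^{-\int k}
\]
is a positive multiple of a left type with frequency $\lambda'$. Also $h_\gamma\sim v_\gamma$.}

The diffusion $P^{v_\gamma}$ is autonomous. If $\xi$ is bounded and harmonic, then so is $\xi_t$, which therefore vanishes by \eqref{bern}. The uniqueness of $\phi^-_{\lambda'}$ then shows that $\xi$ is constant. So $v_\gamma$ is minimal. The positive harmonic function $\phi^+_{\lambda'}/\phi^-_{\lambda'}$ converges along paths, which forces $Y_s\to-\infty$. Both properties pass to $P^{h_\gamma}\ll P^{v_\gamma}$.

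We have $\partial_th_\gamma\le\lambda'h_\gamma$ and $G(kv_\gamma)=v_\gamma-h_\gamma$, so $h_\gamma\in\cH_0$ and $h_\gamma\sim v_\gamma$. The ratio $h_\gamma/v_\gamma\le1$ tends to $1$ along paths and has bounded second derivatives, so its gradient tends to $0$. Thus the frequency is $\lambda'$.

\smallskip
(e) {\it Let $h$ be a left type with frequency $\lambda>\lambda_0$. Then (d) applies to each $\lambda'\in(\lambda_0,\lambda)$, and $h$ is the only left type with frequency $\lambda$. If, in addition, $h$ is bounded on $\{t\le0\}$ and $\nu$ is a finite measure with compact support in $(\lambda_0,\lambda)\times\{-\}$, then
\begin{equation}\label{expsmall}
h_\nu:=\int h_\gamma\,d\nu(\gamma)\le Ce^{ct}\qquad\text{on }\{t\le0\}.
\end{equation}}

Let $p:=h_x/h$ and $p_{\lambda'}:=(\log\phi^-_{\lambda'})'$. For $\lambda'<\lambda''$, the difference
\[
(p_{\lambda'}-p_{\lambda''})(x)=\frac{\lambda''-\lambda'}{(\phi^-_{\lambda'}\phi^-_{\lambda''})(x)}\int_x^\infty\phi^-_{\lambda'}\phi^-_{\lambda''}\,dy
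\]
has a positive lower bound. We claim that for each $\lambda'\in(\lambda_0,\lambda)$,
\begin{equation}\label{drift}
\limsup_{s\to\infty}\,(p-p_{\lambda'})(Z_s)<0\qquad P^h\text{-a.s.}
\end{equation}
By the preceding bound, it suffices to prove the non-strict inequality for all such $\lambda'$.

For $x\le0$ let $\pi:=P^h(Y\text{ never hits }0)$. This function has bounded derivatives and vanishes at $x=0$. It tends to $1$ along paths, so its gradient tends to $0$. Let $\tilde h:=\pi h$. The bounded function
\[
F:=(\tilde h_t-\lambda'\tilde h)/h=\pi_t+\pi(\ell-\lambda')
\]
is harmonic on $\{z>1,\ x<0\}$, vanishes at $x=0$, and tends to $\lambda-\lambda'>0$ along paths. Fix a typical path. By \eqref{hull} and optional stopping, $F\ge0$ between it and $x=0$ at all sufficiently negative times. So $\cL\tilde h\ge\lambda'\tilde h$ there. The Wronskian $\tilde h_x\phi^-_{\lambda'}-\tilde h(\phi^-_{\lambda'})'$ is then non-decreasing in $x$, and it is non-positive at $x=0$. Hence $p+\pi_x/\pi\le p_{\lambda'}$ on the path, which proves \eqref{drift}.

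Choose $s_0$ and $x_0$ so that with positive probability $Y_{s_0}<x_0$ and $p<p_{\lambda'}$ on the path for all $s\ge s_0$. From $s_0$ on, drive a $P^{v_\gamma}$-path started at $x_0$ by the same Brownian motion. On this event it stays to the right of $Y$, and it tends to $-\infty$. By \eqref{hull}, $k$ eventually vanishes along it. So (d) applies.

By (c), the type of $h_\gamma$ comes after every left type of frequency $\lambda$ in the order $\prec$. Then (b) gives the uniqueness.

Under $P^h$ we have $\cA\log(v_\nu/h)=-k-(\partial_x\log v_\nu-p)^2$. So \eqref{drift} shows that $h_\nu/h\le v_\nu/h\le Ce^{ct}$ along a typical path. Since $h_\nu/h$ is non-decreasing in $x$, \eqref{hull} yields \eqref{expsmall} at the points with $x\le0$ where $z\le1$ or $t\ge-1$. For $x\ge0$ it follows from $h_\nu\le v_\nu$.

For the remaining points we use the following growth estimate, with $t'=\min\{T(x),0\}$. If $w\ge0$ solves $w_t=\cL w+bw$ with $|b|\le C\Phi$, then
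\begin{equation}\label{growth}
w(t,x)\le C_de^{-\beta(t'-t)}w(t',x)\qquad\text{when }t+1\le t'\le T(x)+d.
\end{equation}
This follows from the Harnack inequality and the fact that $e^{\beta t}\cos(\sqrt\beta(\cdot-x))$ is a sub-solution where it is positive and $z$ is large. So (e) is proved.

The reflected versions of (d) and (e) hold for right types.

\step{Step 3: Which traces occur.}
Call $h\in\cH_0$ {\it realizable} if it is the trace of an element of $\cE\cup\{0\}$. Let $b_V:=f_u(x,V)-a$, and define
\begin{equation}\label{resp}
\cR h:=h\,E^h\exp\int(k+b_V)\in[0,\infty].
\end{equation}
Since $hP^h$ depends linearly on $h$, the map $\cR$ commutes with integrals over types. Where $\cR h$ is finite, it solves the equation $w_t=\cL w+b_Vw$ satisfied by $V_t$. For large $R_0$ we have $|b_V|\le k/2+\eps\Phi$ with $\eps$ small. So Jensen's inequality and \eqref{Phik} give the uniform bound
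\begin{equation}\label{jensen}
\cR h\ge c\,(h+G(kh)).
\end{equation}

\begin{lemma}\label{Lex}
If $h\in\cH_0$ and $\cR h$ is bounded on $\{t\le0\}$, then $h_V\vee\delta h$ is realizable for some $\delta>0$.
\end{lemma}

{\it Claim A. An element $h\in\cH_0$ is realizable if and only if $\cR h$ is bounded on $\{t\le0\}$.}

If $\cR h$ is bounded there, Lemma \ref{Lex} and \eqref{shift} give $u\in\cE$ with $h_u\ge h$. Dominated convergence with $F=\min\{u,h\}$ shows that $h$ is realizable.

Conversely, let $u\in\cE$. Replacing it by $(u\vee U_-)\vee U_+$ only increases its trace, so assume $u\ge V$. Let $\tau\ge0$ be its lead over $V$. Lemma \ref{Lsmall}(ii) gives $\bar u\in[u,2u]$ such that $\bar u/V_t$ is a $P^{V_t}$-supermartingale in $\{u+V<\eps\}$. By \eqref{uPhi} and the maximum principle near $1$, there is $A$ such that $\tau<A$ outside this set.

Consider the excursions which begin when $\tau\ge A+1$ and end when $\tau=A$. Since $\tau\ge0$, Lemma \ref{Lmart}(i) shows that their number has geometric tails. During them we use the supermartingale. Outside them we have $u/V_t\le C/(1-V)$, and we use \eqref{depth}. This gives
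\begin{equation}\label{Eu}
\sup_{s\ge0}E^{V_t}(u/V_t)(Z_s)\le Cu/V_t.
\end{equation}
If $h:=h_u\ne0$, then \eqref{FK}, \eqref{ratio}, and Fatou's lemma turn this into $\cR h\le Cu$. Claim A is proved.

\smallskip
{\it Claim B. There is a uniform $C$ such that $\sup_{t\le0}\cR h\le C\,\cR h(0,0)$ for all realizable $h$.}

The measure $\mu_V$ is carried by at most two types. Splitting these off, we may assume $h\wedge h_V=0$ and $h\neq 0$. Take $u\ge V$ with $h_u\ge h$. By \eqref{ratio}, $u/V\to\infty$ along $P^h$-paths. So for each $n$ we eventually have $u^{-n}>U_-$ on such a path.

The lead of $U_-$ over $V$ is non-positive. By Lemma \ref{Lmart}(i), it stays bounded along the $P^{V_t}$-path from $(0,0)$ with some probability $2p_0>0$. On this event, \eqref{Eu} and Fatou's lemma show that for some $n$ we have $u^{-n}<U_-$ at $Z_s$ for arbitrarily large $s$. By \eqref{steep}, for large such $s$ this path is to the left of any given typical $P^h$-path.

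Let $y\le0$ and $t_y:=\min\{T_V(y)+d,0\}$, with a large uniform $d$. By \eqref{cross}, with probability at least $p_0$ the above event occurs and $Y\ge y$ at time $t_y$. The path then meets any given typical $P^h$-path from $(t_y,y)$.

Let $r:=\cR h/V_t$. Under $P^h$ reweighted by $\exp\int(k+b_V)$, the function $1/r$ is a martingale. So there is a typical $P^h$-path from $(t_y,y)$ on which $r\ge\frac12r(t_y,y)$. Since $r$ is harmonic for $P^{V_t}$, we get $r(0,0)\ge\frac12p_0\,r(t_y,y)$.

The same argument works for $y\ge0$. Thus $\cR h(t_y,y)\le C\cR h(0,0)$ for all $y$, and \eqref{growth} extends this to $t\le t_y-1$. In the rest of $\{t\le-1\}$ we have $V\ge1-\delta_0$, and the maximum principle near $1$ applies. The bound for $t\in[-1,0]$ follows, so Claim B is proved.

\smallskip
Apply Claim B to all restrictions of the measure of a realizable $h$. It follows that almost every type in it is realizable. Conversely, one can integrate Claim B and \eqref{jensen} over realizable types. Hence
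\begin{equation}\label{range}
\{\mu_u\,|\,u\in\cE\cup\{0\}\}=\Big\{\mu\text{ carried by realizable types}\ \Big|\ \int\cR h(0,0)\,d\mu(h)<\infty\Big\}.
\end{equation}

Let $\lambda_-$ be the supremum of the frequencies of realizable left types, or $\lambda_0$ if there are none. Define $\lambda_+$ in the same way using right types. This defines $\Gamma$, and we put
\[
\kappa(\gamma):=\cR h_\gamma(0,0)>0.
\]
Let $\nu$ be finite and compactly supported in $\Gamma$. Realizable types are bounded on $\{t\le0\}$, so \eqref{expsmall} holds. Let $F:=k+b_V$, so that $|F|\le CV$. We have $e^{\int F}\le1+\int_0^\infty|F(Z_s)|e^{\int_0^sF(Z_r)dr}ds$. So \eqref{FK} and \eqref{depth} give for $t\le0$,
\[
\cR h_\nu\le h_\nu+V_t\,E^{V_t}\int\frac{|F|h_\nu}{V_t}\le h_\nu+CV_t\int_0^\infty e^{c(t-s)}E^{V_t}\frac1{1-V(Z_s)}\,ds\le C.
\]
Thus each $h_\gamma$ with $\gamma\in\Gamma$ is realizable. Also $\int\kappa\,d\nu<\infty$ for all such $\nu$, so $\kappa$ is locally bounded.

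Call a realizable type {\it exceptional} if it is not a multiple of some $h_\gamma$ with $\gamma\in\Gamma$. By (e), an exceptional left type has frequency $\lambda_0$ or $\lambda_-$, and at most one has frequency $\lambda_->\lambda_0$. The same holds on the right. Every other exceptional type has the least frequency among all types, either because its frequency is $\lambda_0$ or by (c). By (b) there are at most two of those. So there are at most four exceptional types.

\step{Step 4: Uniqueness.}
We show that for $u_1,u_2\in\cE\cup\{0\}$,
\begin{equation}\label{order}
u_1\le u_2\quad\Longleftrightarrow\quad h_{u_1}\le h_{u_2}\ \text{ and }\ m_\pm(u_1)\le m_\pm(u_2).
\end{equation}
Only ``$\Leftarrow$'' with $u_1\neq0$ needs proof. By Lemma \ref{Ljoin} it suffices to prove it with $u_2$ replaced by $(u_2\vee U_-^\sigma)\vee U_+^{\sigma'}$, and then to let $\sigma'\to-\infty$ and $\sigma\to-\infty$. (Here $0\vee U^\sigma:=U^\sigma$.) So assume $m_\pm(u_2)>0$.

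Fix $\delta>0$ and let $w:=(u_1^{-\delta}-u_2)_+$. By Lemma \ref{Lcrit}(iii) and \eqref{uPhi}, for each $R$ there is $t_R$ such that $w=0$ on $\{|z|\le R,\ t\le t_R\}$. For large $R$ we have $u_2\ge1-\delta_0$ on $\{z\le-R\}$. So $w=0$ on $\{z\le R,\ t\le t_R\}$ by the maximum principle near $1$.

Hence $Lw\le Cu_1w$ for $t\le t_R$. Also $w\sim0$, because $h_{u_1}\le h_{u_2}$. Let $A:=\sup_{t\le t_R}w/u_1\le1$. Duhamel's formula, \eqref{uPhi}, and \eqref{Gu} give
\[
w\le CA\,G(\Phi^2\mathbf 1_{z\ge R}\,u_1)\le Ce^{-\beta R}Au_1\qquad\text{for }t\le t_R,
\]
with $C$ independent of $R$. So $A=0$ for large $R$. Then $w\equiv0$, and we let $\delta\to0$.

\step{Step 5: The numbers $m_\pm$.}
Call $U\in\{U_-,U_+\}$ {\it pulled} if $h_U\ne0$, and {\it pushed} otherwise.

Let $U$ be pulled and $h_u\ge h_U$. Then $\liminf u/U\ge1$ along $P^{h_U}$-paths by \eqref{ratio}. So \eqref{ac} and Lemma \ref{Lcrit}(i) give $m_U(u)\ge1$. Shifting $u$, we obtain
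\[
m_U(u)=\sup\{e^\sigma\,|\,h_{U^\sigma}\le h_u\}.
\]
This is a monotone function of $h_u$, so it can be dropped from \eqref{order}.

We next show that $m_U$ is a free parameter when $U$ is pushed. Let $h=h_{u_0}$ be realizable. The set of $u\in\cE\cup\{0\}$ with $u\le u_0$ and $h_u=h$ is compact, because $|u-h|\le C_{u_0}G(\Phi u_0)$ on it. Let $u$ minimize $u(0,0)$ over this set. We claim that $m_U(u)=0$ for each pushed $U$.

Otherwise the lead of $U$ over $u$ is bounded above. Let $\omega$ be the $P^{u_t}$-probability that it stays bounded along the path. Then $\omega>0$ by Lemma \ref{Lmart}(i). If $h\ne0$, then $U/u\to0$ along $P^h$-paths by \eqref{ratio}, so $\omega\to0$ along them by \eqref{ac}. In any case $\omega u\sim\omega h\sim0$.

Apply Lemma \ref{Lmart}(iii) to $1-\omega$, and call the resulting solution $\tilde u$. The initial data differ from $u^\eta$ by at most $C\omega u$, so $\tilde u$ has the same trace as $u^\eta$. Thus $\tilde u^{-\eta}\le u$ has trace $h$. Its lead over $u$ is $-\eta\omega+O(\eta^2)$, which is negative at $(0,0)$ for small $\eta$. This contradicts the choice of $u$.

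Now join $u$ with $U_-^\sigma$ if $U_-$ is pushed, and then with $U_+^{\sigma'}$ if $U_+$ is pushed. By dominated convergence the trace remains $h$. By Lemma \ref{Ljoin} and $m_\mp(U_\pm)=0$, the numbers $m_U$ for pushed $U$ take any prescribed values. (The value $0$ is obtained by omitting the join.)

\step{Step 6: Conclusion.}
We have shown that $u\mapsto(\mu_u,(m_U(u))_{U\text{ pushed}})$ is an order isomorphism onto the product of \eqref{range} with one copy of $[0,\infty)$ for each pushed $U$.

Let the $W_i$ be the pushed critical solutions, together with the solutions with data $(\delta_h,0)$ for exceptional $h$. Then $N\le6$. If $W_i$ corresponds to an exceptional $h$ with frequency $\lambda$, then $m_{W_i}(u)=\mu_u(\{h\})^{1/\lambda}$ by \eqref{shift}. The rest of $h_u$ is $\int h_\gamma\,d\nu'$ for a unique $\sigma$-finite measure $\nu'$ on $\Gamma$. By \eqref{range}, the only restriction on it is $\int\kappa\,d\nu'<\infty$.

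It remains to see that $\nu'=\nu_u$. Let $\nu\neq0$ be finite and compactly supported in $\Gamma$. Condition \eqref{dom} says that $(1-u/v_\nu)_+(Z_n)\to0$ in $P^{v_\nu}$-probability. Since $\int k<\infty$ a.s.\ by (d), this is equivalent to $S_n(v_\nu-u)_+(0,0)\to0$. But
\[
(v_\nu-u)_+\sim(h_\nu-h_u)_+\sim h_\nu\vee h_u-h_u.
\]
So $u$ dominates $v_\nu$ precisely when $h_\nu\le h_u$, that is, when $\nu\le\nu'$. Hence $\nu_u=\nu'$, and the last claim of the theorem follows from \eqref{shift}. This proves Theorem \ref{T}.

\medskip
To prove Remark 2, let $\gamma=(\lambda,-)$, $v=v_\gamma$, and $u=u_\lambda$. It is shown in \cite[Section 2]{TZZ} that $v_x^2\le\alpha av^2$ for some $\alpha<1$, and the bounds obtained there give $u\le Cv$ and $u/v\to1$ as $v\to0$. Under $P^v$ we have $\cA\log v=(v_x/v)^2-a\le-c$. So $v(Z_s)$ decays exponentially, and $P^v\ll P^{u_t}$ by \eqref{FK}.

Lemma \ref{Lret}(ii) below then shows that $U_\pm(Z_s)\to0$, so $\int k<\infty$ a.s. Now (d) applies, and $u\sim v\sim h_\gamma$. Thus $h_u=h_\gamma$, which gives the claims about $\lambda_-$ and $\nu_u$. The claim about $\lambda_+$ follows by reflection.

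\section{Proofs of Lemmas \ref{Lreg}--\ref{Lmart}}

\begin{proof}[Proof of Lemma \ref{Lreg}]
All derivatives of $u$ are bounded by parabolic regularity. Let $b:=f(x,u)/u$, $p:=u_x/u$, and $\ell:=u_t/u=p_x+p^2+b$. Since $u>0$ and $|u_{xx}|\le C$, we have $up^2\le C$.

Let $\cA:=\partial_{xx}+2p\partial_x-\partial_t$. If $\cA F\ge0$, then $uF$ is a sub-solution of $w_t=w_{xx}+bw$. So the maximum principle holds for $F$ whenever $uF$ is bounded. We compute
\[
\cA\log u=p^2-b,\qquad\cA p^2=2p_x^2+O(|p|),\qquad\cA\ell=O(u|\ell|).
\]
As in Hamilton's gradient estimate \cite{Ham}, the maximum principle for $(t-t_0)(p^2-C)+2\log u$ on $[t_0,t_0+1]$ gives $p^2+2\log u\le C$.

Next, for large $A$,
\[
\cA\big[u(A+p^2)\big]=u\big[2(\ell-b)^2+(2A-b)p^2-Ab+O(|p|)\big]\ge u(\ell^2-C).
\]
So for large $C_1$, the function $H:=(\pm\ell+u(A+p^2)-C_1)_+$ satisfies $\cA H\ge0$ and $H\le|\ell|\le|p_x|+p^2+C$. Hence
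\[
F:=(t-t_0)(H-C_2)+p^2+2\log u
\]
has $\cA F\ge0$ for $t\ge t_0$ if $C_2$ is large. Thus $F\le C$, and $t_0\to-\infty$ gives $H\le C_2$. So $|\ell|\le C$. Then $p_x+p^2\le C$ on $\R$ yields $|p|\le C$. By interior estimates, $u$ is uniformly regular.

Compare $u$ with multiples of the solution of $w_t=w_{xx}+c_0w(1-w)$ with datum $\frac14e^{-C|\cdot-x|}$, which tends to $1$ locally uniformly \cite{AW}. This gives $S$ such that
\begin{equation}\label{hair}
u^s\ge\min\{2u,1-\delta_0\}\qquad\text{for }s\ge S.
\end{equation}
By the maximum principle near $1$, $u^s\ge u$ for $s\ge S$.

We now slide, as in \cite{BH}. Let $s_*\ge 0$ be the least number such that $u^s\ge u$ for all $s\ge s_*$, and suppose $s_*>0$. Take $J$ with $Js_*\ge S$, and let $w:=u^{s_*}-u\ge0$. On $\{u<1-\delta_0\}$, the Harnack inequality and \eqref{hair} give
\[
w\ge c_{s_*}\sum_{j=1}^Jw^{-js_*}=c_{s_*}(u-u^{-Js_*})\ge\tfrac12c_{s_*}u.
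\]
So for $s$ slightly smaller than $s_*$ we have $u^s\ge u$ on this set, and $u^s\ge1-2\delta_0$ elsewhere. The maximum principle near $1$ gives $u^s\ge u$, a contradiction. Thus $u_t\ge0$. In the same way, $u_t\ge c(u^{-1}-u^{-1-S})\ge cu$ on $\{u<1-\delta_0\}$. This remains true for any smaller $\delta_0$, with a different $c$.

The function $y:=1-u$ is non-increasing in time and solves a linear equation with bounded smooth coefficients. So it is uniformly regular by the Harnack inequality. For small $y$,
\[
(\partial_t-\partial_{xx}-f_u)y=O(y^2),\qquad(\partial_t-\partial_{xx}-f_u)y^2\le-cy^2.
\]
Hence $y+Ay^2$ is a sub-solution of the equation for $u_t$ there, if $A$ is large. The maximum principle near $1$ gives $u_t\ge cy$ where $y$ is small. So $u_t\ge cu(1-u)$ everywhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lsmall}]
(i) We take
\[
q:=g\,E^g\int_0^\infty e^{-\int_0^s\chi(Z_r)dr}\,\Phi(Z_s)\,ds,
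\]
and must bound the expectation. The density of $Y_1$ is at most a constant times $e^{-\sqrt{1+(y-x)^2}}$. So we may start the diffusion from the probability density $\rho_0$ proportional to this function.

Let $\rho(s,y)$ be the density of $Y_s$ killed at rate $\chi$. With $B:=2g_x/g$,
\[
\rho_s=j_y-\chi\rho,\qquad j:=\rho_y-B\rho.
\]
On bounded intervals of $s$, the ratio $\rho/\rho_0$ is bounded above and below and has bounded derivatives. This justifies the integrations by parts below. Fix $s_1$ and write $[F]:=\int_0^{s_1}\!\int\rho F\,dy\,ds$. Then $[\chi]\le1$, and we need a bound on $[\Phi]$ independent of $s_1$. In this proof $C$ depends only on $A$ and $\beta$, while $C'$ may depend on all the data except $T$ and $s_1$.

The idea is that $\Phi$ decays exponentially in $s$, so $[\Phi]$ can only be large if $\rho$ often grows exponentially in $s$. We show that it does not.

First, $\ell:=g_t/g$ satisfies $\cA\ell^2=2\ell_x^2-2\ell b_t$, and $B_s=-2\ell_x$. Hence
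\begin{equation}\label{M1}
[B_s^2]\le C+C[|b_t|]\le C'+C\eps_0[\Phi].
\end{equation}

Let $w:=\rho_s/\rho$, $\eta:=\beta/8$, and $m:=(w-\eta)_+$. Differentiating the equation for $\rho$ gives $\rho w_s=jw_y+(\rho w_y-B_s\rho)_y-\chi_s\rho$. Therefore
\begin{align*}
\frac d{ds}\int\frac{\rho m^2}2\,dy&=\int\rho\Big(-m_y^2+m_yB_s-\chi_sm-\frac{\chi m^2}2\Big)dy\\
&\le\int\rho\Big(-\frac{m_y^2}2+\frac{B_s^2}2+2\chi_0'(z)^2\Big)dy.
\end{align*}
With \eqref{chi} and \eqref{M1}, this yields
\begin{equation}\label{M2}
[m_y^2]\le C'+C\eps_0[\Phi].
\end{equation}

Next we prove a Poincar\'e inequality for $m$. Let $J$ be $j/\rho$ truncated to $[-A',A']$, where $A':=2A+1$. Where $|j/\rho|\le A'$, we have $(\rho J)_y=(w+\chi)\rho$ a.e. Elsewhere $(\rho J)_y=J\rho\,(j/\rho+B)\ge\rho$. So $(\rho J)_y\ge\eta\rho$ on $\{m>0\}$, and
\[
\eta\int\rho m^2\,dy\le-2\int\rho Jmm_y\,dy.
\]
Hence $[m^2]\le C[m_y^2]$.

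Finally, $\Phi_s=-\beta\Phi(1-\Phi)\le-\beta\Phi/2+\beta\chi$ and $w\le2\eta+m^2/\eta$. So
\[
\frac d{ds}\int\rho\Phi\,dy\le\int\rho\Big(-\frac\beta4\Phi+\frac{m^2}\eta+\beta\chi\Big)dy.
\]
By \eqref{M2}, $[\Phi]\le C(1+[m^2])\le C'+C\eps_0[\Phi]$. This proves (i) when $\eps_0$ is small.

(ii) Take $T:=-\log(e^{-T_{u_1}}+e^{-T_{u_2}})-R$. Then $u_i\le4e^{-2\beta R}\Phi^2$ on $\{z\ge0\}$. So for a large uniform $R$, part (i) applies to $g=u_i$, with $|b|+|b_t|\le Cu_i$. It gives $q_i\le C_0u_i$.

Let $\bar u_i:=u_i+\eta q_i/C_0$. For small $\eps$ we have $z\ge1$ on $\{u_1+u_2<\eps\}$, and there
\[
(\partial_t-\cL)\bar u_i\ge(c\eta\Phi-Cu_i)\bar u_i.
\]
The claim follows from $\Phi\ge c(u_1+u_2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmart}]
Let $\tau$ be the lead of $\tilde u$ over $u$. Differentiating $\tilde u(t-\tau,x)=u(t,x)$ and using \eqref{eq} gives
\begin{equation}\label{taueq}
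\tau_t=\tau_{xx}+\Big(2\frac{u_{tx}}{u_t}+\vartheta\Big)\tau_x,\qquad\vartheta:=\frac{\tilde u_{tt}}{\tilde u_t}(t-\tau,x)\,\tau_x+\frac{2\tau_{tx}}{1-\tau_t}.
\end{equation}
So $\tau$ is a martingale under the law $Q$ obtained from $P:=P^{u_t}$ by adding $\vartheta$ to the drift. The point is that $|\vartheta|\le C(|\tau_x|+|\tau_{tx}|)$. By Girsanov's formula and \eqref{bern} for $Q$, the relative entropy of the laws stopped on exiting a set $D$ satisfies
\begin{equation}\label{ent}
H(Q|P)\le C\sup_D\big((\tau-\tau(Z_0))^2+\tau_x^2+\tau_{xx}^2\big).
\end{equation}

(i) Take $D:=\{-B'<\tau-\tau(Z_0)<B\}$. The event $\Omega$ in question has $Q(\Omega)\ge B/(B+B')$. The claim follows from the entropy inequality $Q(\Omega)\log(1/P(\Omega))\le H(Q|P)+\log2$.

(ii) By interior estimates, $r$ and its derivatives are $O(\eta)$ on $D+[-\frac12,0]\times[-\frac12,\frac12]$. So the lead $\tau\ge0$ is defined on $D$, it equals $r+O(\eta^2)$, and its derivatives are $O(\eta)$. By \eqref{ent} and Pinsker's inequality, $P$ and $Q$ differ by $O(\eta)$ in total variation. Hence $E^P\tau(Z_\zeta)=\tau(Z_0)+O(\eta^2)$.

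(iii) The solutions lie between $u$ and $u^\eta$. Since $\omega u_t$ solves the equation linearized at $u$, Duhamel's formula gives $r=\eta\omega+O(\eta^2)$ at time $-n+1$. Now apply (ii) with $D=\{t>-n+1\}$.
\end{proof}

\section{Proof of Lemma \ref{Lcrit}}

Let $u_1,u_2\in\cE$, and assume that the lead $\tau$ of $u_2$ over $u_1$ is monotone in $x$. By reflection we may take it to be non-decreasing.

We first show that a point where $u_1$ is not small separates the line in two. Let $u_1(t_0,y)\ge\eps$. We claim that
\begin{equation}\label{sep}
\pm\big(\tau(t,x)-\tau(t_0,y)\big)\ge-C_\eps\quad\text{if}\quad\pm(x-y)\ge0\ \text{ and }\ 1-u_1(t,x)\ge C_\eps e^{-c_1(t-t_0)},
\end{equation}
where $c_1\in(0,\beta)$ is uniform.

Shift $u_2$ so that $\tau(t_0,y)=0$. Following Fife and McLeod \cite{FM}, consider
\[
w_i:=(1+\eta(t))\,u_i(t+\xi(t),x),\qquad\eta(t):=\eta_0e^{-c_1(t-t_0)},\qquad\xi'=A\eta.
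\]
By \eqref{fuf} and Lemma \ref{Lreg}, $w_i$ is a super-solution where $t\ge t_0$ and $w_i\le1$, provided $\eta_0,c_1$ are small and $A$ is large. If $\xi(t_0)$ is large, depending on $\eps$, then $w_i(t,y)\ge1$ for $t\ge t_0$. So for $t\ge t_0$ we have $u_1\le w_2$ on $\{x\ge y\}$ and $u_2\le w_1$ on $\{x\le y\}$. The function $\xi$ is bounded. Where $1-u_1$ exceeds a large multiple of $\eta$, the factor $1+\eta$ changes $\log\frac u{1-u}$ by a bounded amount. This proves \eqref{sep}.

Fix a small uniform $\eps_1>0$. Call a point {\it cold} if $u_1<\eps_1$ there, and {\it hot} otherwise.

\begin{lemma}\label{Lret}
Let the lead $\tau$ of $u_2$ over $u_1$ be monotone in $x$, and consider $P^{\partial_tu_1}$.

(i) Assume that all points with $t<t_0$ and $\theta-n\le\tau\le\theta$ are cold. If the path starts from a point with $t<t_0$ and $\tau\le\theta-n$, then it reaches $\{\tau=\theta\}$ with probability at most $Ce^{-cn}$.

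(ii) Almost surely $\sup_s\tau(Z_s)<\infty$.

(iii) If $\theta>\inf\tau$, then $\limsup\tau(Z_s)\le\theta$ with positive probability.
\end{lemma}

\begin{proof}
We begin with two observations.

\smallskip
(A) {\it From a point with $\tau\le-j\le0$, the probability of reaching $\{\tau=0\}$ through cold points only is at most $Ce^{-cj}$.}

Indeed, $u_2\le u_1$ where $\tau\le0$. So by Lemma \ref{Lsmall}(ii), $\bar u_2/\partial_tu_1$ is a supermartingale on the cold part of $\{\tau<0\}$. It starts below $Ce^{-cj}$, and it is at least $c$ where $\tau=0$.

\smallskip
(B) {\it There is a uniform $B$ with the following property. Let $I$ be a bounded interval, and let $t_I$ be the infimum of the times of the hot points with $\tau\in I$. If $u_1(Z_0)\le1-\delta_0$, then the probability that the path visits both $\{\tau\ge\sup I+B\}$ and $\{\tau\le\inf I-B\}$ at times larger than $t_I$ is at most $\frac14$.}

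It suffices to prove this with $t_I$ replaced by the time $t'$ of any one such hot point $(t',y)$. By \eqref{depth} and a union bound, there is a uniform $d$ such that with probability at least $\frac78$,
\[
1-u_1\ge C_{\eps_1}e^{-c_1(t-t')}
\]
on the path at all times $t\ge t'+d$. This inequality fails on the line $x=y$ if $C_{\eps_1}$ is large. So the path stays on one side of this line, and \eqref{sep} bounds $\tau-\tau(t',y)$ on it from one side. During the remaining time, of length at most $d$, the oscillation of $\tau$ is below a uniform constant with probability at least $\frac78$. This proves (B).

\smallskip
(i) We may take $\theta=0$ and $n$ a positive integer. Let $t_j$ be the infimum of $t_0$ and the times of the hot points with $-j-1\le\tau\le0$. Then $t_0=t_{n-1}\ge t_n\ge\dots$. For $j\ge n$ we call $[t_j,t_{j-1})$ {\it stage $j$}. Each hot point with $t<t_0$ and $\tau\le0$ belongs to some stage $j$, and then $\tau<-j$ there.

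Let $N_j$ be the number of upcrossings of $[-j,-j+1]$ by $\tau(Z_s)$ which begin in stage $j$. We claim that $EN_j\le C$. If the stage is non-empty, then $t_I\le t_j$ for $I:=[-j-1,-j]$. An upcrossing completed within the stage ends at a cold point, from which (B) applies. By Lemma \ref{Lmart}(i), there is a uniform $M$ such that the probability of making $M$ more upcrossings without visiting both sets in (B) is at most $\frac14$. So the probability of completing $M$ more upcrossings at times larger than $t_j$ is at most $\frac12$. The strong Markov property proves the claim.

Suppose that the path reaches $\{\tau=0\}$. Either it does so through cold points only, or there is a last hot point before that, in some stage $j$. In the second case it gets to $\{\tau=0\}$ through cold points from the end of one of the $N_j$ upcrossings. By (A), the total probability is at most
\[
Ce^{-cn}+\sum_{j\ge n}Ce^{-cj}EN_j\le Ce^{-cn}.
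\]

(ii) We show that there is a uniform $B_1$ such that
\begin{equation}\label{norise}
P\big(\sup\nolimits_s\tau(Z_s)\le\tau(Z_0)+B_1\big)\ge c\qquad\text{if }u_1(Z_0)\le1-\delta_0.
\end{equation}
Assume $\tau(Z_0)=0$. Fix $n$ such that the bound in (i) is at most $\frac12$. Let $I:=[B,B+n]$ and $B_1:=2B+n+2$. By (B), with probability at least $\frac34$ the level $B_1-1$ is either never reached, or first reached at a time smaller than $t_I$. In the second case, Lemma \ref{Lmart}(i) shows that with probability at least $c$ the process does not then reach $B_1$ before $B$. If it gets to $B$, then by (i) it never returns to $B+n$ with probability at least $\frac12$. This proves \eqref{norise}.

By \eqref{depth} and Fatou's lemma, $\limsup(1-u_1(Z_s))>0$ a.s. By Lemma \ref{Lreg}, the path then a.s.\ visits $\{u_1\le\frac12\}$ for arbitrarily large $s$. So (ii) follows from \eqref{norise} and L\'evy's zero-one law.

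(iii) If $\inf\tau$ is finite, use Lemma \ref{Lmart}(i). Otherwise the maximum principle near $1$ shows that $\tau$ is unbounded below on $\{u_1\le1-\delta_0\}$, and we use \eqref{norise}.
\end{proof}

We can now prove Lemma \ref{Lcrit}, say for $U=U_-$.

(i) Let $\omega:\R^2\to[0,1]$ be harmonic for $P^{U_t}$. All leads over $U$ are non-decreasing in $x$. So Lemma \ref{Lmart}(iii) with $\eta\to0$ shows that both $\omega$ and $1-\omega$ are non-decreasing in $x$. Hence $\omega$ is constant, and $U_t$ is minimal. Lemma \ref{Lret}(iii) now gives $\tau(Z_s)\to\inf\tau$ a.s. If $\tau$ is bounded above, Lemma \ref{Lmart}(i) shows that this limit is also $\sup\tau$.

(ii) Shift $u$ so that $u(0,0)=\frac12$. Let $\tau'$ be the lead of $U$ over $u$. It is non-increasing in $x$, and $\tau'(0,0)=0$. For $y\le0$ and $t:=T_u(y)$ we must show that $\tau'(t,y)=T_u(y)-T_U(y)\ge-C$. For bounded $t$ this follows from $\tau'(t,y)\ge\tau'(t,0)$. For large $|t|$ it follows from the reflected version of \eqref{sep}, applied to the points $(0,0)$ and $(t,y)$ with the earlier one as the base point.

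(iii) Take $d>R+1$ so large that the bound in \eqref{cross}, for $U$ and $Z_0=(0,0)$, is at most $\frac12$. Let $y\le0$ and $t_y:=T_U(y)+d\le0$. With probability at least $\frac12$ the path is to the right of $y$ at time $t_y$. By (i) and monotonicity, $\tau(t_y,y)\to\inf\tau$ as $t_y\to-\infty$. If $\inf\tau=-\infty$, the claim follows because $\tau$ is Lipschitz. Otherwise it follows from the Harnack inequality for the non-negative solution $\tau-\inf\tau$ of \eqref{taueq}. \qed

\section{Proofs of Lemmas \ref{Ljoin} and \ref{Lex}}

\begin{proof}[Proof of Lemma \ref{Ljoin}]
Let $u_1:=U^\sigma$ and $u_2:=u$. Let $\hat u_n$ be the solution which equals $\max\{u_1,u_2\}$ at time $-n$. The $\hat u_n$ increase to an entire solution $\hat u\le1$. If $m_U(u)>0$, then $\hat u$ lies below a shift of $u$, and it equals $u$ for $\sigma\ll0$. So assume $m_U(u)=0$.

Let $\varrho:=\psi_{u_2}-\psi_{u_1}$. For each $A$ we have
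\begin{equation}\label{cold}
u_1+u_2\to0\quad\text{as }t\to-\infty,\text{ uniformly on }\{|\varrho|\le A\}.
\end{equation}
Otherwise there are points $(t_j,y_j)$ with $t_j\to-\infty$, $|\varrho|\le A$, and $u_1\ge\eps$. Then $|y_j|\to\infty$, and \eqref{sep} shows that the lead of $u$ over $U$ is bounded below or bounded above on $\R^2$. Both contradict $m_U(u)=0$, the second by Lemma \ref{Lcrit}(i).

\smallskip
{\it An upper bound.} We will add the two solutions where they are comparable, which by \eqref{cold} happens only where the equation is almost linear. Elsewhere we treat $\hat u_n$ as a small perturbation of the larger one.

Fix a small $\eta>0$. Choose $A$ large, and then $A'\gg A$, both depending only on $\eta$ and $f$. Let
\[
D_i:=\{(-1)^i\varrho>A\},\qquad O_i:=\{(-1)^i\varrho\ge A'\},\qquad\Sigma:=\{|\varrho|<A'\}.
\]
By \eqref{cold}, there is $t_\eta$ such that two things hold for $t\le t_\eta+1$. First, the differential inequalities in Lemma \ref{Lsmall}(ii) hold in $\Sigma$. Second, by Lemma \ref{Lret}(i), a $P^{\partial_tu_i}$-path started in $O_i$ leaves $D_i$ with probability at most $\eta$.

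Let $r_i:=(\hat u_n-u_i)/\partial_tu_i\ge0$. We claim that
\begin{equation}\label{ind}
r_i\le\eta\qquad\text{on }O_i\cap\{-n\le t\le t^*\}\text{ for }i=1,2
\end{equation}
holds for all $t^*=-n+1,-n+2,\dots$ up to $t_\eta+1$. The constants $C$ below do not depend on $\eta,A,A',n$.

We need a short time estimate. Suppose that at some time $t'$ we have $\hat u_n\le C(u_1+u_2)$, and $r_i\le\theta$ on $\{(-1)^i\varrho\ge A/2\}$. Then
\begin{equation}\label{short}
r_i\le C\theta+\eta^2\qquad\text{within distance $2$ of $D_i$, for }t\in[t',t'+1].
\end{equation}
Indeed, $\hat u_n-u_i$ is at most $C$ times the heat evolution of its value at time $t'$. Let $(t,x)$ be a point as in \eqref{short}. The points $(t',y)$ with $(-1)^i\varrho<A/2$ have $|x-y|\ge cA$. At them,
\[
\hat u_n-u_i\le C\min\{u_1+u_2,1-u_i\}\le Ce^{C|x-y|}\partial_tu_i(t,x).
\]
So their contribution to $r_i(t,x)$ is at most $\eta^2$ if $A$ is large.

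With $t'=-n$ and $\theta=0$, this gives \eqref{ind} for $t^*=-n+1$. Now assume \eqref{ind} for some $t^*\le t_\eta$. The function $(1+C\eta)(\bar u_1+\bar u_2)$ is a super-solution of \eqref{eq} in $\Sigma$, and it exceeds $\hat u_n$ on the parabolic boundary of $\Sigma\cap\{-n\le t\le t^*\}$. Hence
\begin{equation}\label{strip}
\hat u_n\le(1+C\eta)(u_1+u_2)\qquad\text{on }\Sigma\cap\{-n\le t\le t^*\}.
\end{equation}
So up to time $t^*$ the hypotheses of \eqref{short} hold with $\theta=C\eta$. Therefore $r_i\le C\eta$ within distance $2$ of $D_i$, up to time $t^*+1$.

Apply Lemma \ref{Lmart}(ii) in $D_i\cap\{-n+1<t\le t^*+1\}$, starting from a point of $O_i$. Either the path stays in $D_i$ until time $-n+1$, when $r_i\le\eta^2$, or it leaves $D_i$, which has probability at most $\eta$. Thus
\[
r_i\le\eta^2+C\eta\cdot\eta+C\eta^2\le\eta
\]
at the starting point, if $\eta$ is small. This proves \eqref{ind}.

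Letting $n\to\infty$ in \eqref{ind} and \eqref{strip}, we find that $\hat u\in\cE$, and that for $t\le t_\eta$,
\begin{equation}\label{max}
\psi_{\hat u}\le\max\{\psi_{u_1},\psi_{u_2}\}+
\begin{cases}C\eta&\text{where }|\varrho|\ge A',\\ C&\text{everywhere.}\end{cases}
\end{equation}

\smallskip
{\it The numbers $m_\pm$.} By Lemma \ref{Lcrit}(i), along $P^{\partial_tU_\pm}$-paths the leads of $u_1,u_2,\hat u$ over $U_\pm$ converge to the logarithms of their $m_\pm$. At least one of the first two limits is $-\infty$. Indeed, $m_\pm(u_1)>0$ forces $U_\pm$ to be a shift of $U$, and then $m_\pm(u_2)=0$.

If both limits are $-\infty$, the second bound in \eqref{max} gives $m_\pm(\hat u)=0$. If only one is, then $|\varrho|\to\infty$ along the path. The first bound with $\eta\to0$ then gives $m_\pm(\hat u)=\max_im_\pm(u_i)$.

\smallskip
{\it The limit $\sigma\to-\infty$.} The solutions $u\vee U^\sigma$ decrease to some $u_*\in\cE$ with $u_*\ge u$. For $\theta>0$, the function $u^\theta-\max\{u,U^\sigma\}$ has the same sign as $u^\theta-U^\sigma$. For $\theta\le0$ it is non-positive. So \eqref{steep} and the Sturm principle show that the lead $\tau_*\le0$ of $u$ over $u_*$ is monotone in $x$.

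By Lemma \ref{Lret}(ii), along a typical $P^{\partial_tu_*}$-path we have $\psi_U-\psi_{u_*}\le M$ for some $M$. On the other hand, outside $O_2$ and for $t\le t_\eta$, \eqref{max} gives
\[
\psi_{u_*}\le\psi_{U^\sigma}+A'+C\le\psi_U-c|\sigma|+A'+C\qquad(\sigma<0).
\]
The number $A'$ does not depend on $\sigma$. So if $\sigma$ is sufficiently negative, the path is eventually in $O_2$, where $\psi_{u_*}\le\psi_u+C\eta$. Since $\eta$ is arbitrary, $\tau_*(Z_s)\to0$ a.s. Lemma \ref{Lret}(iii) now gives $\inf\tau_*=0$, that is, $u_*=u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lex}]
Let $\hat u_n$ be the solution which equals $\max\{V,\delta h\}$ at time $-n$. We run the induction from the previous proof on $\{t\le0\}$, now with the single function $r:=(\hat u_n-V)/V_t$ and the sets
\[
D:=\{\delta\cR h<\eta^3V_t\},\qquad O:=\{\delta\cR h\le\eta^4V_t\},\qquad\Sigma:=\{\delta\cR h>\eta^4V_t\}.
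\]
We check its three ingredients.

First, $\cR h/V_t$ is non-negative and harmonic for $P^{V_t}$. So a path started in $O$ leaves $D$ with probability at most $\eta$.

Second, if $\hat u_n-V\le\theta V_t+C\delta h$ at time $t'$, then $\hat u_n-V\le C\theta V_t+C\delta h$ on $[t',t'+1]$, because $V_t$ and $h$ are regular. By \eqref{jensen}, $\delta h\le C\eta^3V_t$ within distance $2$ of $D$. This gives \eqref{short}.

Third, we need a super-solution in $\Sigma$. Since $\cR h$ is bounded, the maximum principle near $1$ gives $\cR h\le C_{h,R}V_t$ on $\{z\le R\}$ for each $R$. So $\Sigma\subset\{z>R\}$ once $\delta$ is small. Let $q_V,q_h$ be given by Lemma \ref{Lsmall}(i) for $g=V,h$, and let
\[
w:=(1+\eta e^{\beta t})\big(V+\eta q_V+\delta h+\eta\delta q_h\big).
\]
Then $V+\delta h\le w\le(1+C\eta)(V+\delta h)$. For large $R$,
\[
(\partial_t-\cL)w\ge c\eta(\Phi+e^{\beta t})w\qquad\text{on }\{z>R\}.
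\]
The function $h$ is bounded by \eqref{jensen}, so $h\le C_h(\Phi+e^{\beta t})$ by \eqref{growth}. Also $V\le C\Phi^2$. Taking $R$ large and then $\delta$ small, we get $w\le\eta^2(\Phi+e^{\beta t})$ in $\Sigma$. So $(1+C\eta)w$ is a super-solution of \eqref{eq} there. This gives \eqref{strip} with $V+\delta h$ in place of $u_1+u_2$.

The induction now yields
\[
V\le\hat u_n\le V+C\eta V_t+C\delta h\qquad\text{for }-n\le t\le0.
\]
A subsequential limit is therefore in $\cE$. On $\{t\le0\}$ we have $|L\hat u_n|\le C_h(\Phi+e^{\beta t})(V+h)$, and $G$ applied to the right-hand side is finite by \eqref{Gu} and \eqref{Phik}. By dominated convergence, the trace of the limit is $h_V\vee\delta h$.
\end{proof}

\end{document}
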